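# Exact Echo Law and Sharp Bounds for the Self-Heating of Polarized Fermi Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin diffusion heats a polarized Fermi liquid while its spin echo is being recorded. We solve the bulk Leggett–Rice echo with this heating included, in closed form, for any tip angle, spin-rotation parameter and anisotropy temperature $T_a$. The fitted anisotropy temperature always lies between the true one and a thermodynamic scale $T_B$, equal to 0.43 mK per tesla in solutions. We then treat finite cells at spatially uniform temperature. In the linear regime, no cell shape, field profile or sequence of $\pi$ pulses heats the liquid faster than an unbounded helix. For $T_a=0$ this remains true at every tip angle, asymptotically as the initial temperature $T_i\to0$, in a slab and, under a gradient bound, in any convex cell. The heat released in a fixed time then vanishes as $T_i^2$, so self-heating cannot produce zero-temperature attenuation.

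## 1. INTRODUCTION

Whether transverse spin currents in a polarized Fermi liquid still relax at $T=0$ is expressed by one number, the anisotropy temperature in $1/\tau_\perp\propto T^2+T_a^2$. Kinetic theory [1–3] gives $T_a=\beta B/\pi k_B$ for a dilute system, where $\beta$ is the nuclear moment. Fomin [4] argued that $T_a=0$.

Early spin-echo experiments gave 8–19 mK, well above the dilute prediction [5,6], whereas a spin-wave experiment found little or no effect [7]. Restricted diffusion was later shown to inflate the echo values [8]. A measurement at nearly vanishing spin rotation gave $4.26\pm0.18$ mK at 14.75 T [9].

Ragan, Grunwald and Glenz [10] pointed out that the echo experiment heats its own sample. They computed the final temperature $T_f$ of an ideal Fermi gas numerically and simulated a heated echo. They concluded that heating limits the usable tip angle $\theta$ and can imitate a small $T_a$. Akimoto *et al.* [9] used the approximate form $T_f^2=T_i^2+T_b^2$, with $T_b$ found numerically, and took $T_b$ as a bound on the false $T_a$. The same heating occurs in cold atoms, where echoes have been fitted with constant transport coefficients [11].

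These treatments leave two questions open. What is the echo law when the temperature changes during the decay? And can walls, or the instability of the spin helix [12,13], make the heating faster?

A simple case shows what to expect. If $T_a=0$ and the spin-rotation parameter $\mu M$ is large, the damping rate is proportional to $T^2$. Damping in turn raises $T^2$, which therefore grows exponentially from the seed $T_i^2$. The time needed to release the heat diverges as the seed is removed, unlike the decay time for a true $T_a$.

Section 2 gives the exact echo. Section 3 shows that the bulk helix sets the limit on heating in finite cells. Section 4 applies the results to measurements.

## 2. FERMI LIQUID CALCULATIONS

We consider a degenerate, weakly polarized liquid with susceptibility $\chi$ and specific heat $\sigma T$ per unit volume. The walls pass neither spin nor heat, the pulses are ideal, and dipolar fields are neglected. The field is along $\hat z$, and its small inhomogeneity is kept only in the Larmor precession. Initially $T=T_i$, and the magnetization $M_0=\chi B$ is tipped uniformly by $\theta$.

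Write $\mathbf M=m\mathbf u$ with $|\mathbf u|=1$. Leggett's equations [14] are

$$
\partial_t\mathbf M+\partial_i\mathbf J_i=\gamma\mathbf M\times\mathbf B,\qquad
\mathbf J_i=-D_\parallel\,\mathbf u\,\partial_i m-m\left(D'\partial_i\mathbf u+D''\,\mathbf u\times\partial_i\mathbf u\right),
\tag{1}
$$

with

$$
D'=\frac{c^2\Gamma}{\Gamma^2+\Omega^2},\qquad
D''=\frac{c^2\Omega}{\Gamma^2+\Omega^2},\qquad
\Omega=\Omega_0\frac{m}{M_0},\qquad
\Gamma=A\left(T^2+T_a^2\frac{m^2}{M_0^2}\right).
\tag{2}
$$

Here $\Gamma=1/\tau_\perp$, $D_\perp=c^2/\Gamma$ and $\mu M=\Omega/\Gamma$, while $c$, $A$ and $\Omega_0$ are constants. The zero-temperature rate is proportional to the squared splitting of the Fermi surfaces [3], which we evaluate with the local $m$. Our results for $T_a=0$ do not depend on this choice.

### 2.1. The temperature

The internal energy density is $\sigma T^2/2+m^2/2\chi$, up to a constant. Pulses leave it unchanged, and diffusion and heat conduction conserve its volume average $\langle\cdots\rangle$. Hence

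$$
\langle T^2\rangle=T_i^2+T_B^2\left(1-\frac{\langle m^2\rangle}{M_0^2}\right),\qquad
T_B^2=\frac{\chi B^2}{\sigma}=\frac{3}{\pi^2(1+F_0^a)}\left(\frac{\beta B}{k_B}\right)^2 .
\tag{3}
$$

Let $h=|\langle\mathbf M_\perp\rangle|/(M_0\sin\theta)$ be the normalized signal, and put $T_\theta=T_B\sin\theta$. Diffusion and $\pi$ pulses conserve $|\langle M_z\rangle|$, so

$$
\langle m^2\rangle\ge|\langle\mathbf M\rangle|^2=M_0^2(\cos^2\theta+h^2\sin^2\theta).
$$

For any cell and any texture, therefore,

$$
\langle T^2\rangle\le T_i^2+T_\theta^2(1-h^2),\qquad T_f^2=T_i^2+T_\theta^2 ,
\tag{4}
$$

where $T_f$ refers to the uniform final state. This identifies the $T_b$ of Ref. 9 as $T_\theta$.

At 15 T with $F_0^a=0$, we have $T_B=6.44$ mK. Starting from 2 mK, tips of $5^\circ$, $10^\circ$ and $90^\circ$ give 2.08, 2.29 and 6.7 mK. The numerical values of Ref. 10 are 2.07, 2.26 and 6.5 mK.

Strong polarization changes little at small $\theta$. Lowering $m$ by $M_0\theta^2/2$ releases the energy $BM_0\theta^2/2$, so $T_B^2=BM_0/\sigma$. For a degenerate ideal gas with Fermi momenta $p_\pm>0$,

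$$
M_0\propto p_+^3-p_-^3,\qquad \sigma\propto p_++p_-,\qquad B\propto p_+^2-p_-^2 .
$$

These relations multiply the ideal-gas value of $T_B^2$ in Eq. (3) by $1+\frac13[(p_+-p_-)/(p_++p_-)]^2$. At 40% polarization the correction is below 1%, which explains the insensitivity to concentration noted in Ref. 10.

### 2.2. The echo

In an unbounded sample with uniform gradient $G$, Eq. (1) is solved by a helix of wave number $k(t)$ with uniform $m$ and $T$. Define $s=\int k^2dt$. This equals $\gamma^2G^2t^3/3$ in free precession and $\gamma^2G^2t^3/12$ for an echo at time $t$.

Let $M_0h\sin\theta$ be the transverse amplitude of the helix, and put $y=h^2$ and $\ell=-\ln h$. Substitution in Eq. (1) gives, with a suitable sign convention for the phase $\phi$,

$$
\frac{d\ell}{ds}=D',\qquad \frac{d\phi}{d\ell}=\frac{\Omega_0\cos\theta}{\Gamma}.
\tag{5}
$$

A $\pi$ pulse reverses both $M_z$ and the phase, so $\phi$ accumulates over the whole sequence.

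For the helix $m^2=M_0^2(\cos^2\theta+y\sin^2\theta)$, and Eq. (3) gives $T^2=T_i^2+T_\theta^2(1-y)$. Heating and depolarization thus combine into one parameter:

$$
\Gamma=\Gamma_0[1+\rho(1-y)],\qquad
\rho=\frac{(T_B^2-T_a^2)\sin^2\theta}{T_i^2+T_a^2}>-1,
\tag{6}
$$

where $\Gamma_0=A(T_i^2+T_a^2)$. Write $D_0=c^2/\Gamma_0$ and $\mu M_0=\Omega_0/\Gamma_0$. Then Eq. (5) becomes

$$
D_0\,ds=\left[\frac{\Gamma}{\Gamma_0}+(\mu M_0)^2(\cos^2\theta+y\sin^2\theta)\frac{\Gamma_0}{\Gamma}\right]d\ell,\qquad d\ell=-\frac{dy}{2y}.
$$

Partial fractions give

$$
\Phi\equiv\int_0^\ell\frac{\Gamma_0}{\Gamma}\,d\ell=\frac{1}{2(1+\rho)}\ln\frac{1+\rho(1-y)}{y}.
\tag{7}
$$

*The exact echo is therefore* $\phi=\mu M_0\Phi\cos\theta$, *together with*

$$
D_0s=(1+\rho)\ell-\frac\rho2(1-y)+(\mu M_0)^2\left\{\Phi\cos^2\theta+\frac{\sin^2\theta}{2\rho}\ln[1+\rho(1-y)]\right\}.
\tag{8}
$$

The Leggett–Rice formula [14] is the limit $\rho\to0$. When $\mu M_0\cos\theta\neq0$, Eq. (7) can be inverted, and the height is a logistic function of the phase:

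$$
h^2=\frac{1+\rho}{\rho+\exp\left[2(1+\rho)\phi/(\mu M_0\cos\theta)\right]} .
\tag{9}
$$

Now take $T_a=0$ and $\Omega_0\ne0$, so that $\rho=T_\theta^2/T_i^2$. At any fixed $0<h<1$, Eq. (8) gives, as $T_i\to0$,

$$
s=s_0\ln\frac{T_\theta^2}{T_i^2}+O(1),\qquad s_0=\frac{\Omega_0^2}{2c^2AT_\theta^2}.
\tag{10}
$$

The decay time diverges. For $T_a>0$, by contrast, Eq. (8) has a finite limit.

## 3. FINITE-CELL CALCULATIONS

At large $\mu M$, longitudinal diffusion and heat conduction are faster than transverse damping by a factor of order $(\mu M)^2$ or more. We therefore take $m$ and $T$ to be uniform in space and allow $\mathbf u$ to be arbitrary. This is the one additional modelling assumption of this section. A single instantaneous temperature was also used in Ref. 10, and the related reduction to Landau–Lifshitz dynamics is discussed in Ref. 15.

The longitudinal current stays finite in this limit. We write it as $mv_i\mathbf u$, where $\mathbf v$ is a gradient field. Define

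$$
g^2=\sum_i|\partial_i\mathbf u|^2,\qquad \Lambda=\langle g^2\rangle,\qquad
\mathbf w=\nabla^2\mathbf u+g^2\mathbf u,\qquad m=M_0e^{-q}.
$$

The components of Eq. (1) perpendicular and parallel to $\mathbf u$ are

$$
\partial_t\mathbf u+v_i\partial_i\mathbf u=D'\mathbf w+D''\mathbf u\times\nabla^2\mathbf u+\gamma\mathbf u\times\mathbf B,
\tag{11}
$$

$$
\nabla\cdot\mathbf v=D'(\Lambda-g^2),\qquad \dot q=D'\Lambda .
\tag{12}
$$

Equation (3) becomes $T^2=T_i^2+T_B^2(1-e^{-2q})$. At the walls, the normal derivative of $\mathbf u$ and the normal component of $\mathbf v$ vanish. We consider smooth solutions.

The field may have any profile with $|\nabla B|\le G$, and we put $K=\gamma Gt$. Any number of $\pi$ pulses may be applied, since they leave $\Lambda$, $q$ and $|\langle u_z\rangle|$ unchanged. In this section $s=\int_0^tK^2dt'=\gamma^2G^2t^3/3$.

### 3.1. Small tip angles

Put $\psi=(u_x+iu_y)/\sin\theta$ and linearize Eq. (11), keeping the full dependence of $\Gamma$ on the released heat:

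$$
\partial_t\psi=(D'\pm iD'')\nabla^2\psi-i\gamma B\psi .
\tag{13}
$$

The sign changes at each $\pi$ pulse. Let $y=\langle|\psi|^2\rangle$ and $E=\langle|\nabla\psi|^2\rangle$. Equation (13) gives $\dot y=-2D'E$, and Eq. (12) then gives $2q=(1-y)\sin^2\theta$ to leading order. Thus $T^2=T_i^2+T_\theta^2(1-y)$, Eq. (6) holds with this $y$, and $\Omega=\Omega_0$.

*For Eq. (13), in a cell of any shape and for any $T_i>0$, $T_a$ and $\mu M_0$, the temperature at time $t$ is at most that of a freely precessing unbounded helix in the gradient $G$.*

To prove this we use the Dirichlet quotient $Q=E/y$, a device familiar from backward-uniqueness theory [16]. Integration by parts gives

$$
\dot E\le-2D'\langle|\nabla^2\psi|^2\rangle+2\gamma G\sqrt{Ey},
\qquad E^2\le y\,\langle|\nabla^2\psi|^2\rangle .
$$

It follows that

$$
\dot Q\le-\frac{2D'}{y^2}\left(y\langle|\nabla^2\psi|^2\rangle-E^2\right)+2\gamma G\sqrt Q\le2\gamma G\sqrt Q .
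$$

Since $Q(0)=0$, we have $Q\le K^2$. Hence $-\dot y\le2D'(y)K^2y$, or

$$
\int_y^1\frac{dy'}{2y'D'(y')}\le s .
\tag{14}
$$

The helix has $Q=K^2$ and gives equality. The left side decreases with $y$, so the $y$ of the cell is at least that of the helix. This proves the statement.

### 3.2. Arbitrary tip angles

Linearization misses the instability of the helix, which matters most at large $\mu M$ and hence at low temperature. We now return to the nonlinear Eqs. (11) and (12), with $T_a=0$, $\Omega_0\neq0$ and fixed $0<\theta<\pi$. Put $N=\ln(T_\theta^2/T_i^2)$. We consider two cases:

- (a) a slab of width $L$, with all fields depending on the coordinate across it, and no restriction on the texture;
- (b) a convex cell in three dimensions, with $g\le g_*$, where $g_*$ grows at most as a power of $N$.

*In either case, for every $0<\epsilon<1$, as $T_i\to0$,*

$$
T^2(t)\le[1+o(1)]\,T_i^2\,e^{s/s_0}\qquad\text{uniformly for } s\le(1-\epsilon)s_0N .
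\tag{15}
$$

*The unbounded helix attains this bound, so the constant $s_0$ cannot be improved in the bulk limit.*

The proof first bounds the mean-square gradient and then converts that bound into one on the temperature.

**The gradient balance.** Multiply Eq. (11) by $-\nabla^2\mathbf u$ and average. The $D''$ term drops out, and $\nabla^2\mathbf u\cdot\mathbf w=|\mathbf w|^2$. After an integration by parts, the field term is $\gamma\langle\partial_iB\;\partial_i\mathbf u\cdot(\mathbf u\times\hat z)\rangle$.

Conservation of $|\langle M_z\rangle|$, together with $m\le M_0$, gives $\langle u_z\rangle^2\ge\cos^2\theta$. Hence $\langle|\mathbf u\times\hat z|^2\rangle\le\sin^2\theta$, and

$$
\tfrac12\dot\Lambda\le\gamma G\sin\theta\,\sqrt\Lambda+X-D'\langle|\mathbf w|^2\rangle .
\tag{16}
$$

Here

$$
X=\langle\nabla^2\mathbf u\cdot v_k\partial_k\mathbf u\rangle
=-\left\langle\partial_iv_k\left(\partial_i\mathbf u\cdot\partial_k\mathbf u-\tfrac12g^2\delta_{ik}\right)\right\rangle .
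$$

The boundary terms vanish by the wall conditions. The term $X$ describes compression of the texture by the longitudinal current, and it can be positive.

**Case (b).** In a convex domain, a gradient field with zero normal component obeys $\langle|\nabla\mathbf v|^2\rangle\le\langle(\nabla\cdot\mathbf v)^2\rangle$ [17]. By Eq. (12), the right side is at most $D'^2\langle g^4\rangle$.

The matrix $\partial_i\mathbf u\cdot\partial_k\mathbf u$ is positive semidefinite with trace $g^2$. The bracketed tensor in $X$ therefore has squared norm at most $3g^4/4$. The Schwarz inequality gives $X\le D'\langle g^4\rangle\le g_*^2\dot q$.

Fix $t$. For $t'\le t$, integration of Eq. (16) gives

$$
\Lambda(t')\le W(t')\equiv2g_*^2q(t)+2\gamma G\sin\theta\int_0^{t'}\sqrt\Lambda\,dt'' .
$$

Since $dW/dt'\le2\gamma G\sin\theta\sqrt W$, we obtain

$$
\sqrt{\Lambda}\le K\sin\theta+g_*\sqrt{2q}.
\tag{17}
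$$

**Case (a).** Let $x$ be the coordinate across the slab. Here $X=\frac12D'(\langle g^4\rangle-\Lambda^2)$.

We have $\partial_xg^2=2\,\partial_x\mathbf u\cdot\mathbf w$, and $g$ vanishes at both walls. Integrating from each wall gives $\max g^2\le L\sqrt\Lambda\,Y$, where $Y^2=\langle|\mathbf w|^2\rangle$. Consequently

$$
X-D'Y^2\le D'\left(\tfrac12L\Lambda^{3/2}Y-Y^2\right)\le\frac{D'L^2\Lambda^3}{16}=\left(\frac{L\Lambda}{4}\right)^2\dot q .
$$

The derivation of Eq. (17) now applies with $g_*$ replaced by $LR^2/4$, where $R$ is the largest value of $\sqrt\Lambda$ so far. With $\kappa=K\sin\theta$, it gives

$$
R\le\kappa+\tfrac14LR^2\sqrt{2q}.
$$

If $L\kappa\sqrt{2q}<1$, this inequality excludes $R=2\kappa$. Since $R$ starts at zero and is continuous, $R<2\kappa$. Thus Eq. (17) holds in the slab with $g_*=L\kappa^2$, provided $L\kappa\sqrt{2q}<1$.

**The temperature.** For $T_a=0$, Eq. (2) gives $D'\le c^2AT^2e^{2q}/\Omega_0^2$. Also $d(T^2)/dt=2T_B^2e^{-2q}D'\Lambda$. The exponentials cancel, and Eq. (17) yields

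$$
\ln\frac{T^2}{T_i^2}\le\frac{1}{s_0\sin^2\theta}\int_0^t\Lambda\,dt'
\le\frac1{s_0}\int_0^t\left(K+\frac{g_*\sqrt{2q}}{\sin\theta}\right)^2dt' .
\tag{18}
$$

Consider times with $s\le(1-\epsilon)s_0N$ up to which $T^2\le T_\theta^2e^{-\epsilon N/2}$. This inequality holds strictly at $t=0$. For such times $q=O(e^{-\epsilon N/2})$, whereas $t$, $K$ and $g_*$ grow at most as powers of $N$.

The slab proviso is therefore satisfied for large $N$, and the right side of Eq. (18) is $s/s_0+o(1)$. This gives Eq. (15), and with it

$$
T^2\le[1+o(1)]\,T_\theta^2e^{-\epsilon N}.
$$

The threshold $T_\theta^2e^{-\epsilon N/2}$ is thus never reached, so Eq. (15) holds on the whole interval.

Finally, the helix has $\Lambda=K^2(1-e^{2q}\cos^2\theta)$ and $D'=(c^2\Gamma/\Omega^2)/(1+\Gamma^2/\Omega^2)$. On this interval $q$ and $\Gamma/\Omega$ are exponentially small in $N$. Hence $\ln(T^2/T_i^2)=s/s_0+o(1)$, which proves the equality.

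## 4. DISCUSSION: CONSEQUENCES FOR SPIN-ECHO MEASUREMENTS

**The bias of a conventional fit.** Suppose a bulk echo is analyzed with constant coefficients. By Eq. (5), the ratio $\phi/(\ell\cos\theta)$ measures $\Omega_0/\Gamma_H$, where $\Gamma_H$ is the harmonic mean of $\Gamma$ over $\ell$. At $\mu M_0=0$, the height instead measures the arithmetic mean $\Gamma_A$. At small $\theta$, a joint fit of height and phase gives

$$
\frac{c^2}{D_{\rm fit}}=\frac{c^2s\,\ell}{\ell^2+\phi^2}=\frac{\Gamma_A+(\Omega_0/\Gamma_H)^2\,\Gamma_H}{1+(\Omega_0/\Gamma_H)^2}.
$$

In all three cases the fitted rate lies between the initial and final values of $\Gamma$. Writing it as $A(T_i^2+T_{\rm fit}^2)$ and using Eq. (6), we find

$$
T_{\rm fit}^2=(1-\lambda)T_a^2+\lambda T_B^2,\qquad 0\le\lambda\le(1-h^2)\sin^2\theta .
\tag{19}
$$

*A fitted value above $T_B$ is therefore a lower bound on $T_a$, whatever the tip angle.* Heating alone raises $T_{\rm fit}$, as stated in Ref. 10. When $T_a>T_B$, however, the accompanying loss of polarization lowers it by more.

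For the experiments collected in Ref. 10 we take $F_0^a\simeq0$ in solutions and $(1+F_0^a)^{-1}=3.3$ in pure $^3$He.

| Sample | $B$ (T) | Reported $T_a$ (mK) | $T_B$ (mK) |
|---|---|---|---|
| Solutions | 8.8 | $8\pm4$, $13\pm2$, $19\pm3$ | 3.8 |
| Solution | 11.3 | $13\pm2$ | 4.8 |
| Pure $^3$He | 8 | $16.4\pm2.2$ | 6.2 |
| Pure $^3$He | 11.3 | $12\pm2$ | 8.8 |

Every reported value exceeds $T_B$. Within the bulk analysis, no choice of tip angle could have produced them by heating.

For Ref. 9, $T_B=6.33$ mK and $\theta=8^\circ$. Equation (19) with $T_{\rm fit}=4.26$ mK gives $4.21\le T_a\le4.26$ mK, a bias well inside the quoted error. For that field Eq. (4) gives $T_\theta=3.2$ mK at $30^\circ$ and 0.88 mK at $8^\circ$. Reference 9 quotes 3.3 and 1.23 mK, and we have not traced the second difference.

**The false anisotropy temperature.** For $T_a=0$, the phase-to-height ratio at $h=1/e$ gives

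$$
T_i^2+T_{\rm fit}^2=\frac{2(T_i^2+T_\theta^2)}{\ln\left[e^2+(e^2-1)T_\theta^2/T_i^2\right]} .
\tag{20}
$$

With the temperatures $T_i=2$ mK and $T_f=2.26$ mK of Ref. 10, this lowers the fitted $\mu M$ by 13%, matching their simulation. As $T_i\to0$, however, $T_{\rm fit}$ tends to zero as $T_\theta\sqrt{2/N}$. The saturation suggested by a plot of $1/T_f^2$ does not occur in the echo.

**Using large tip angles.** The logarithm in Eq. (20) varies slowly, so the shape of the echo is the better test. Fitting $\rho$ in Eq. (8) or (9) gives

$$
T_a^2=\frac{T_\theta^2-\rho T_i^2}{\rho+\sin^2\theta}
\tag{21}
$$

from data at a single temperature, without knowledge of $A$. For a solution at 15 T and 2 mK with $\theta=30^\circ$, $\rho$ is 2.6 if $T_a=0$ and 0.39 if $T_a=\beta B/\pi k_B$. As long as the helix is stable, heating no longer restricts the tip angle.

Mineev's rate [3] corresponds to $T_a=\beta B/[\pi k_B(1+F_0^a)]$, so that $T_B^2=3(1+F_0^a)T_a^2$. Heating and depolarization then cancel exactly at $F_0^a=-2/3$. Pure $^3$He at low pressure is close to this point, with $|\rho|\lesssim0.1\sin^2\theta$.

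**Limitations.** Equations (14) and (15) bound dissipation. Walls and instabilities can still destroy an echo by dephasing [8,13], and that needs a separate correction. In three dimensions Eq. (15) does not cover textures that develop singularities. Imperfect pulses and Joule heating in the gradient add to the seed $T_i^2$ and would eventually cut off the logarithm. Within the model, walls and instabilities do not speed up the onset of heating, and a liquid with $T_a=0$ releases no heat in any fixed time as $T_i\to0$.
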